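\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bz}{{\bf z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Uniqueness and nonuniqueness for doubly\\ nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the uniqueness problem for weak solutions of $D\psi(\bv_t)=\Div DF(D\bv)$ in the class of strictly convex $\psi$ and $F$ with $p$-growth. For $m$ components in $n$ space dimensions, uniqueness holds throughout this class and for all initial data of finite energy if and only if $m=1$ and $p\ge n$. When $p<n$, we construct a scalar equation for which even the implicit time scheme diverges. When $m\ge2$, we construct two solutions with the same Lipschitz initial datum, for every $n$ and $p$. For $p=2$, both examples have smooth, uniformly convex $\psi$ and $F$.
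\end{abstract}

\section{Introduction}
Our subject is the initial value problem
\begin{equation}\label{IVP}
\begin{cases}
D\psi(\bv_t)=\Div DF(D\bv), & \Omega\times(0,T)\\
\bv={\bf 0}, & \partial\Omega\times[0,T)\\
\bv=\bg, & \Omega\times\{0\}
\end{cases}
\end{equation}
for a mapping $\bv$ with values in $\R^m$. Throughout, $\Omega\subset\R^n$ is a smooth bounded domain, $T>0$, $1<p<\infty$ and $p'=p/(p-1)$. We call the pair $\psi\in C^1(\R^m)$, $F\in C^1(\mathbb M^{m\times n})$ {\it admissible} if both functions are strictly convex and, for some $C>0$,
\begin{gather*}
\psi(w)+F(M)\ge C^{-1}(|w|^p+|M|^p)-C,\\
|D\psi(w)|+|DF(M)|\le C(|w|^{p-1}+|M|^{p-1}+1).
\end{gather*}
Given $\bg\in W^{1,p}_0(\Omega;\R^m)$, a {\it weak solution} is a mapping $\bv\in L^\infty(0,T;W^{1,p}_0(\Omega;\R^m))$ such that $\bv_t\in L^p(\Omega\times(0,T);\R^m)$, $\bv(\cdot,0)=\bg$, and the PDE holds weakly in $\Omega$ at almost every time.

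Weak solutions always exist \cite{C,CV,H}. They arise as subsequential limits of the implicit time scheme: $\tau=T/N$, $\bv^0=\bg$ and
\begin{equation}\label{scheme}
D\psi\left(\frac{\bv^i-\bv^{i-1}}{\tau}\right)=\Div DF(D\bv^i),\qquad \bv^i\in W^{1,p}_0(\Omega;\R^m).
\end{equation}
We set $\bv_N(\cdot,0):=\bg$ and $\bv_N(\cdot,t):=\bv^i$ for $(i-1)\tau<t\le i\tau$.

Uniqueness is classical if $D\psi$ or $DF$ is linear \cite{CV}. It is known to fail for some more general doubly nonlinear evolutions; see \cite[Section 3]{OSS} for references and for an example of Akagi with a nonconvex energy. For \eqref{IVP}, which has a strictly convex energy and no forcing, the question was left open by Hynd \cite{H}. His Theorem 1.1 is a partial substitute. Suppose $m=1$, $p\ge2$, $g$ is continuous on $\overline\Omega$, and $F\in C^2$ satisfies
\begin{equation}\label{pHess}
C^{-1}|M|^{p-2}I\le D^2F(M)\le C|M|^{p-2}I.
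\end{equation}
Then the whole sequence $v_N$ converges uniformly, and its limit is the unique viscosity solution. Related results on viscosity solutions appear in \cite{CD,HL}. Hynd's theorem selects one weak solution, but it does not exclude others, and it covers neither general data of finite energy nor systems. We resolve these points as follows.

\begin{thm}\label{main}
Fix $m,n,p,\Omega$ and $T$. Problem \eqref{IVP} has exactly one weak solution for every admissible pair and every $\bg\in W^{1,p}_0(\Omega;\R^m)$ if and only if $m=1$ and $p\ge n$.
\end{thm}

This is a consequence of three more precise statements. The first requires no regularity of $\psi$ and $F$ beyond admissibility.

\begin{thm}\label{unique}
Let $m=1$, let $(\psi,F)$ be admissible and let $g\in W^{1,p}_0(\Omega)$. Assume $p\ge n$ or $g\in C(\overline\Omega)$. Then \eqref{IVP} has a unique weak solution $v$, and $v_N(\cdot,t)\to v(\cdot,t)$ in $L^p(\Omega)$ uniformly in $t\in[0,T]$. If $g\in C(\overline\Omega)$, the convergence is uniform on $\overline\Omega\times[0,T]$.
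\end{thm}

For $p<n$, a singularity of $g$ at a single point can destroy both conclusions.

\begin{thm}\label{scalar}
Let $m=1$ and $1<p<n$. There are an admissible pair and a function $g\in W^{1,p}_0(\Omega)$, locally Lipschitz away from one point, such that two subsequences of $v_N$ converge to different weak solutions of \eqref{IVP}. Both $\psi$ and $F$ are radial, are smooth and satisfy \eqref{pHess} away from the origin, and are multiples of $|\cdot|^p$ near the origin.
\end{thm}

When $p\ge2$, this example meets every hypothesis of \cite[Theorem 1.1]{H} except the continuity of $g$. For systems, neither continuity nor low dimension helps.

\begin{thm}\label{system}
Let $m\ge2$, $n\ge1$ and $1<p<\inf\mathrm{ty}$ be arbitrary. There are an admissible pair and a Lipschitz mapping $\bg$ vanishing on $\partial\Omega$ for which \eqref{IVP} has two weak solutions. If $p=2$, then $\psi$ and $F$ can be taken smooth and uniformly convex with bounded Hessians.
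\end{thm}

In particular, for smooth uniformly convex $\psi$ and $F$ with bounded Hessians, uniqueness for all $H^1_0$ data holds exactly when $m=1$ and $n\le2$. Our examples use specially designed nonlinearities, so they do not decide the model case $\psi=|w|^p/p$, $F=|M|^p/p$. We also leave open the case of bounded discontinuous scalar data with $p<n$.

Several ideas are borrowed. Doubling the time variable is standard for viscosity solutions \cite{CIL}. The scalar example imitates the motion of facets under total variation flow \cite{BCN}. Nonuniqueness by way of self-similar profiles, and its localization, follow the strategy developed for the Navier--Stokes equations in \cite{JS,ABC}. Spiraling profiles were used for parabolic systems by Mooney \cite{M}, and the relative energy method goes back to Dafermos \cite{D} and DiPerna.

Sections \ref{CompSect}, \ref{SchemeSect} and \ref{SelfSect} contain the proofs of Theorems \ref{unique}, \ref{scalar} and \ref{system}, respectively.

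\section{Comparison}\label{CompSect}
We use three known facts about admissible pairs, valid for all $m$; see \cite[Lemma 2.2, Theorem 2.7, Proposition 3.1]{H}.
\begin{itemize}
\item[(F1)] For any weak solution, $t\mapsto\int_\Omega F(D\bv)dx$ is absolutely continuous on $[0,T]$, with derivative $-\int_\Omega D\psi(\bv_t)\cdot\bv_tdx$.
\item[(F2)] A sequence of weak solutions with initial data bounded in $W_0^{1,p}$ has a subsequence converging to a weak solution in $C([0,T];L^p)\cap L^p(0,T;W^{1,p}_0)$.
\item[(F3)] Every subsequence of $\bv_N$ has a further subsequence converging in $L^p$, uniformly in time, to a weak solution.
\end{itemize}

In the rest of this section $m=1$. Subtracting an affine function, we assume $F(0)=0$ and $DF(0)=0$. Our first observation is that a maximum over time of a weak solution is almost an elliptic subsolution.

\begin{lem}\label{runmax}
Let $u$ be a weak solution, $[a,b]\subset[0,T]$, $\ell(t)$ an affine function of slope $c$, and $\eta>0$. There are times $a=t_0<\dots<t_J\le b$ with $b-t_J<\eta$ such that $U:=\max_j\{u(\cdot,t_j)-\ell(t_j)\}$ satisfies
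\begin{equation}\label{maxineq}
\int_\Omega F(D(U\vee\varphi))-F(D\varphi)+\psi'(c)(U-\varphi)_+\,dx\le\eta
\end{equation}
whenever $\varphi\in W^{1,p}(\Omega)$, $\varphi\ge u(\cdot,a)-\ell(a)$ in $\Omega$, and $\varphi\ge\max_{[a,b]}(-\ell)$ on $\partial\Omega$.

Likewise, a suitable minimum $V:=\min_j\{u(\cdot,t_j)-\ell(t_j)\}$ satisfies
\begin{equation}\label{minineq}
\int_\Omega F(D(V\wedge\varphi))-F(D\varphi)-\psi'(c)(\varphi-V)_+\,dx\le\eta
\end{equation}
whenever $\varphi\le u(\cdot,a)-\ell(a)$ in $\Omega$ and $\varphi\le\min_{[a,b]}(-\ell)$ on $\partial\Omega$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove \eqref{maxineq}. Suppose the PDE holds at $t_1,\dots,t_J$. Put $u_j=u(\cdot,t_j)-\ell(t_j)$, $\varphi_0=\varphi$ and $\varphi_j=\varphi_{j-1}\vee u_j$. Then $d_j:=\varphi_j-\varphi_{j-1}$ belongs to $W^{1,p}_0(\Omega)$, and $0\le d_j\le(u_j-u_{j-1})_+$. By convexity,
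$$
\int_\Omega F(D\varphi_j)-F(D\varphi_{j-1})\,dx\le\int_\Omega DF(Du_j)\cdot Dd_j\,dx=-\int_\Omega\psi'(u_t(x,t_j))\,d_j\,dx.
$$
The functions $A=(\psi'(c)-\psi'(u_t))_+\in L^{p'}$ and $B=(u_t-c)_+\in L^p$ satisfy $AB=0$. Hence the left side of \eqref{maxineq} is at most
$$
\sum_{j=1}^J\int_{t_{j-1}}^{t_j}\|A(t_j)-A(t)\|_{p'}\|B(t)\|_p\,dt,
$$
which does not depend on $\varphi$. Take all the times $t_j=a+(j-1+\theta)h\le b$, $j\ge1$. The average of the last sum over $\theta\in(0,1)$ equals
$$
\frac1h\int_0^h\int_a^{b-r}\|A(t+r)-A(t)\|_{p'}\|B(t)\|_p\,dt\,dr.
$$
This tends to $0$ with $h$, so suitable $h<\eta$ and $\theta$ exist.
\end{proof}

\begin{prop}\label{compare}
Let $u,v$ be bounded weak solutions, possibly with different initial data, which are continuous at $t=0$ with values in $L^\infty(\Omega)$. Then
$$
\|(u(t)-v(t))_+\|_\infty\le\|(u(0)-v(0))_+\|_\infty,\qquad t\in[0,T].
$$
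\end{prop}

\begin{proof}
1. Put $\mu(t,s)=\|(u(t)-v(s))_+\|_\infty$. If the claim fails, there are $t_*,\eps,\kappa>0$ with $\mu(t_*,t_*)-3\eps t_*>\mu(0,0)+2\kappa$. Choose $h_0>0$ such that $\mu\le\mu(0,0)+\kappa$ on $[0,2h_0]^2$, and then $\delta>0$ with $h_0^2/(2\delta)>\sup\mu$. The function
$$
\Theta(t,s)=\mu(t,s)-3\eps t-\frac{(t-s)^2}{2\delta}
$$
can exceed $\mu(0,0)+\kappa$ only where $t,s>h_0$. For $h>0$ small in terms of these constants, choose $(t_0,s_0)$ with $\Theta(t_0,s_0)>\sup\Theta-\eps h/8$. Then $t_0,s_0>h$ and $M:=\mu(t_0,s_0)>\kappa$.

Let $c=(t_0-s_0)/\delta$, $\ell_1(t)=(c+2\eps)(t-t_0)$ and $\ell_2(s)=(c+\eps)(s-s_0)$. If $h\le\eps\delta/4$, then on the square $[t_0-h,t_0]\times[s_0-h,s_0]$,
$$
\mu(t,s)-\ell_1(t)+\ell_2(s)\le M+\eps h/4-\eps(t_0-t)-\eps(s_0-s).
$$
The right side is less than $M':=M-\eps h/2$ when $t=t_0-h$ or $s=s_0-h$. As $|c|\le T/\delta$ and $h$ is small, we also have $|\ell_1|+|\ell_2|<M'$ on the square.

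2. Let $U$ be the maximum that Lemma \ref{runmax} associates with $u,\ell_1$ on $[t_0-h,t_0]$. Let $V$ be the minimum associated with $v,\ell_2$ on $[s_0-h,s_0]$. By step 1, we may take $\varphi=V+M'$ in \eqref{maxineq} and $\varphi=U-M'$ in \eqref{minineq}. When these inequalities are added, the terms involving $F$ cancel pointwise, leaving
$$
\big(\psi'(c+2\eps)-\psi'(c+\eps)\big)\int_\Omega(U-V-M')_+dx\le2\eta.
$$
Let $\eta\to0$. Since $u,v\in C([0,T];L^p)$, we obtain $u(t_0)-v(s_0)\le M'$. This contradicts $0<M'<M$.
\end{proof}

The scheme has an elementary comparison principle.

\begin{lem}\label{discrete}
Let $D\subset\Omega$ be a smooth open set and $\varphi\in W^{1,p}(D)$.
\begin{itemize}
\item[(i)] If $\Div DF(D\varphi)\ge\psi'((\varphi-v^{i-1})/\tau)$ in $D$ and $\varphi\le v^i$ on $\partial D$, then $\varphi\le v^i$ in $D$.
\item[(ii)] Suppose $\Div DF(D\varphi)\ge\psi'(c)$ in $D$. If $\varphi+ci\tau\le v^i$ holds in $D$ for $i=i_0$, and on $\partial D$ for $i_0<i\le i_1$, then it holds in $D$ for $i_0\le i\le i_1$.
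\end{itemize}
The corresponding assertions for upper barriers also hold.
\end{lem}

\begin{proof}
For (i), test with $(\varphi-v^i)_+$ and use the strict monotonicity of $\psi'$. Part (ii) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
1. Suppose $g\in C(\overline\Omega)$, which is automatic if $p>n$. The Legendre transform $F^*$ is nonnegative, superlinear and $C^1$, with $F^*(0)=0$. So for each $\eps>0$ there is $L>0$ such that
$$
\varphi(x):=g(x_0)+\eps+L^{-1}F^*(L(x-x_0))\ge g(x)\qquad\text{for all }x,x_0\in\overline\Omega.
$$
Observe that $\Div DF(D\varphi)=nL$. Choose $c>0$ with $\psi'(c)>nL$, and apply Lemma \ref{runmax} to a weak solution $u$, with $a=0$ and $\ell(t)=ct$. By convexity, $(\psi'(c)-nL)\int_\Omega(U-\varphi)_+dx\le\eta$. Thus $u\le\varphi+ct$. Varying $x_0$ gives $u\le g+\eps+ct$, and a lower bound follows in the same way. Therefore every weak solution satisfies the hypotheses of Proposition \ref{compare}, and uniqueness follows.

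2. Now suppose $p=n$. Let $w\in W^{1,n}_0(\Omega)$, extended by zero, solve $\Div DF(Dw)=f\in L^{n'}(\Omega)$. For every ball $B_r\subset\R^n$ of sufficiently small radius,
\begin{equation}\label{oscest}
\osc_{B_r}w\le C\left(\|Dw\|_{L^n(B_{2r})}+r+(r\|f\|_{n'})^{\frac1{n-1}}\right).
\end{equation}
Indeed, Morrey's inequality on spheres gives $\rho\in(r,2r)$ with $\osc_{\partial B_\rho}w\le C\|Dw\|_{L^n(B_{2r})}$. If $B_\rho$ meets $\partial\Omega$, then $w$ vanishes somewhere on $\partial B_\rho$. So for $k\ge\max_{\partial B_\rho}w$ we may test with $(w-k)_+$ on $B_\rho\cap\Omega$. With $A_k=B_\rho\cap\{w>k\}$, the Sobolev inequality yields
$$
\int_{A_k}(w-k)dx\le C|A_k|\,\|Dw\|_{L^n(A_k)}\le C|A_k|\left(|A_k|^{\frac1n}+(|A_k|^{\frac1n}\|f\|_{n'})^{\frac1{n-1}}\right).
$$
Stampacchia's iteration, applied also to $-w$, gives \eqref{oscest}. In particular, $w\in C(\overline\Omega)$.

3. Let $u,v$ be weak solutions with initial datum $g$. Since $u_t,v_t\in L^n$, there is a sequence of times $t\to0$ at which both equations hold and along which $t(\|u_t(t)\|_n^n+\|v_t(t)\|_n^n)\to0$. At such a time put $r=t^{1/n'}$. The last two terms in \eqref{oscest} then tend to zero for $w=u(t)$ and for $w=v(t)$.

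So does the first, uniformly in the center of the ball. Indeed, for any fixed ball $B$, (F1) and weak lower semicontinuity on $\Omega\setminus B$ give $\limsup_{t\to0}\int_BF(Du)dx\le\int_BF(Dg)dx$, and we may cover $\overline\Omega$ by finitely many small balls. On the other hand,
$$
\|u(t)-v(t)\|_n\le r\|u_t-v_t\|_{L^n(\Omega\times(0,t))}=o(r),
$$
so the averages of $|u(t)-v(t)|$ over balls of radius $r$ tend to zero uniformly. Consequently $\|u(t)-v(t)\|_\infty\to0$ along our sequence. As $u(t)$ and $v(t)$ are continuous, step 1 lets us apply Proposition \ref{compare} on $[t,T]$. Hence $u=v$.

4. Uniqueness and (F3) imply the convergence of $v_N$ in $L^p$. Suppose $g$ is continuous. By Lemma \ref{discrete}, each step of the scheme is nonexpansive in $L^\infty$. By the barriers of step 1, one sufficiently short step takes $g$ to a function $\tilde g$ arbitrarily close to $g$ in $L^\infty$, and $\Div DF(D\tilde g)$ is bounded. The scheme started at $\tilde g$ therefore satisfies $|\tilde v^i-\tilde v^{i-1}|\le C\tau$. Thus $\tilde v^i$ and $\Div DF(D\tilde v^i)$ are uniformly bounded, and the $\tilde v^i$ are uniformly H\"older continuous on $\overline\Omega$ \cite[Chapter 4]{LU}. It follows that the set of all $v_N(\cdot,t)$ is precompact in $C(\overline\Omega)$, so the convergence is uniform.
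\end{proof}

\section{Divergence of the implicit time scheme}\label{SchemeSect}
We now prove Theorem \ref{scalar}. The initial datum consists of concentric steps of alternating sign. We arrange that a step is removed quickly if the next smaller step survives, and survives if the next smaller step is removed quickly. As there is no smallest step, two outcomes are consistent, and the size of $\tau$ decides between them. We may assume $0\in\Omega$ and, after rescaling time, $T=1$. We write $r=|x|$.

\subsection{The equation and the initial datum}
For $0<\beta<n/p-1$ put $a=n-1-(\beta+1)(p-1)$. Then $\beta<a<n-1$, and $a-\beta\to0$ as $\beta\to n/p-1$. So we can fix $\beta,a_1,a_2$ with
$$
\beta<a<a_1<a_2<\beta+\frac{a}{n-1}.
$$
Let $\lambda$ be large, with $\Lambda:=\lambda^{p'}$ an integer multiple of $20$, and set
$$
\eps=\lambda^{-a},\quad\eta=\lambda^{-a_1},\quad Q=\lambda^{a_2},\quad r_*=\eps^{\frac1{n-1}},\quad\sigma=\lambda^{n-1-a}.
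$$
In this section, $o(\cdot)$, $O(\cdot)$ and $\ll$ refer to $\lambda\to\infty$ and are uniform in all other variables and indices. We have
\begin{equation}\label{sizes}
\lambda^{-1}\ll r_*\ll1,\qquad\eps^2\le r_*^n\ll\eta\ll\eps,\qquad1\ll Q\eta,\qquad Qr_*\ll\lambda^\beta\ll Q.
\end{equation}

Choose odd functions $G$ and $\Gamma$, smooth with positive derivative on $(0,\infty)$ and equal to multiples of $s^{1/(p-1)}$ for small $s>0$, such that
\begin{gather*}
G(\sigma s)=\lambda^{\beta+1}G(s)\quad(s\ge1),\qquad\Gamma(\sigma\lambda s)=\lambda^\beta\Lambda\,\Gamma(s)\quad(s\ge n),\\
G(1)=2Q\lambda^{-\beta-1}=o(1),\qquad G(1+\eta)=Q,\qquad G(\sigma)=2Q,\\
\Gamma(n(1+6\eta))=\tfrac1{10},\quad\Gamma(n(1+7\eta))=\Lambda,\quad\Gamma(2n)=2\Lambda,\quad\Gamma(5n)=\tfrac1{20}\lambda^\beta\Lambda.
\end{gather*}
For large $\lambda$ these values are compatible with monotonicity. Define
$$
F(M)=\int_0^{|M|}G^{-1}(s)ds,\qquad\psi(w)=\int_0^{w}\Gamma^{-1}(s)ds.
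$$
Since $\sigma=(\lambda^{\beta+1})^{p-1}$ and $\sigma\lambda=(\lambda^\beta\Lambda)^{p-1}$, this pair is admissible and has the regularity stated in Theorem \ref{scalar}.

Let $\chi$ equal $1$ on $[0,1]$, equal $0$ on $[1+\eta,\infty)$, and be linear in between. Fix $k_0\ge0$ with $B_4\subset\lambda^{k_0}\Omega$, and put
$$
\gamma(r)=\chi(r)-2Q(r_*-r)_+,\qquad g(x)=\sum_{k\ge k_0}(-1)^k\lambda^{\beta k}\gamma(\lambda^k|x|).
$$
The series is locally finite away from $0$. It converges in $W^{1,p}_0(\Omega)$ because $\beta+1<n/p$.

Take $N=\Lambda^K$. For $k_0\le k\le K$ define
$$
w_k(x,t)=(-1)^k\lambda^{-\beta k}v_N(\lambda^{-k}x,\Lambda^{-k}t),\qquad x\in\Omega_k:=\lambda^k\Omega,
$$
so that $w_k(x,t)=-\lambda^\beta w_{k+1}(\lambda x,\Lambda t)$. Both $w_k$ and $-w_k$ solve the scheme with time step $\Lambda^{k-K}$ and with rescaled functions $G,\Gamma$. These are odd and increasing, and they agree with the original ones on $[1,\infty)$ and $[n,\infty)$, respectively. We keep the same letters for them. All times below are multiples of the time step.

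As $\|\gamma\|_\infty=o(\lambda^\beta)$, the initial datum $g_k$ of $w_k$ satisfies
\begin{equation}\label{gk}
g_k=o(1)+\gamma(r)-\lambda^\beta\gamma(\lambda r)+\lambda^{2\beta}\gamma(\lambda^2r)-\cdots.
\end{equation}
In particular, $g_k=\chi+o(1)$ for $r\ge r_*$, and
\begin{equation}\label{gbound}
|g_k|\le2\lambda^{\beta j}\quad\text{for }r\ge r_*\lambda^{-j},\ j\ge0;\qquad g_k\ge-2\lambda^\beta\quad\text{for }r\ge r_*\lambda^{-2}.
\end{equation}

\subsection{Barriers}
For a radial function $\varphi$ write $\varphi'=G(s)$. We call $s$ its {\it stress} and $f=r^{1-n}(r^{n-1}s)'$ its {\it force}, so that $\Div DF(D\varphi)=f$. All our stresses are continuous and piecewise smooth for $r>0$. Those defined near the origin are positive multiples of $r^{a+1-n}$ there. In that case $|\varphi'|\le Cr^{-\beta-1}$ and $r^{n-1}s\to0$, so $\varphi\in W^{1,p}$ and the equation holds across the origin. By Lemma \ref{discrete}(ii), $\varphi+ct+\text{const}$ can be used as a lower barrier wherever $c\le\Gamma(f)$.

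The following observation handles the singularity of $g_k$. Let $r_1\in[1/8,2]$, and let $i\ge0$ be an integer. If $s\ge(1+\eta)(r_1/r)^{n-1-a}$ on $(0,r_1\lambda^{-i})$ and $\varphi(r_1\lambda^{-i})\le0$, then
\begin{equation}\label{spike}
\varphi+1\le-|g_k|\qquad\text{for }r\le r_*\lambda^{-i}.
\end{equation}
Indeed, for $j\ge i$ we have $\varphi'\ge Q\lambda^{(\beta+1)j}$ on $(0,r_1\lambda^{-j})$. So $\varphi\le-Q\lambda^{\beta j}/16\le-3\lambda^{\beta(j+1)}$ for $r\le r_*\lambda^{-j}$, and \eqref{gbound} applies.

\begin{lem}\label{early}
For $k_0\le k\le K$,
\begin{align}
w_k&\ge1-o(1)-2\Lambda t&&\text{for }1/7\le r\le1-2\eta,\label{top}\\
w_k&\le o(1)+t/10&&\text{for }1+5\eta\le r\le2.\label{rim}
\end{align}
\end{lem}

\begin{proof}
Let $(r_1,r_2)$ be $(1/8,1-\eta)$ or $(1+2\eta,3)$. Let $\varphi$ have stress $(1+\eta)(r_1/r)^{n-1-a}$ for $r\le r_1$ and constant force $-\xi$ for $r>r_1$, where
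$$
\xi=n(1+\eta)\frac{r_2^{n-1}+r_1^{n-1}}{r_2^n-r_1^n}.
$$
Normalize $\max\varphi=0$. Then $s(r_2)=-(1+\eta)$, and $s'\le-\xi/n\le-1/r_2$ for $r>r_1$. Thus $|s|\le1$ and $\varphi=o(1)$ on $[r_1+r_2\eta,r_2-r_2\eta]$, while $\varphi\le-Q\operatorname{dist}(r,[r_1,r_2])$ everywhere.

We now use \eqref{spike} with $i=0$, together with $Q\eta\gg1$. For the first pair, $\xi\le2n$ and $1-o(1)+\varphi\le g_k$. For the second, $\xi\le n$ and $\varphi-o(1)\le-g_k$. Lemma \ref{discrete}(ii) in $\Omega_k$, applied to $w_k$ and to $-w_k$, gives the two claims.
\end{proof}

We need two more barriers $\varphi_0,\varphi_1$, both vanishing at $r=r_*$. They have stress $2r^{a+1-n}$ for $r\le\lambda^{-2}$ and force $5n$ for $\lambda^{-2}<r\le r_*$. For $r>r_*$, the force of $\varphi_0$ is $-n(1+5\eta)$ and that of $\varphi_1$ is $5n$. Note that $5n\le2ar^{a-n}$ for $r\le r_*$. Hence $\varphi_1$ has force at least $5n$ everywhere, and the stress $s_0$ of $\varphi_0$ satisfies
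\begin{equation}\label{szero}
s_0(r)\le2r^{a+1-n},\qquad r>0.
\end{equation}
For $r\ge r_*$, \eqref{sizes} gives
$$
s_0=-(1+5\eta)r+O(r_*^n)r^{1-n},\qquad s_1=5r+O(r_*^n)r^{1-n}.
$$
So $|s_0|\le1$ on $[r_*,3/4]$ and $|s_1|\le1$ on $[r_*,1/6]$. Also $s_0<0$ for $r\ge3/4$, and $s_0\le-(1+\eta)$ for $r\ge1-3\eta$. Consequently,
\begin{equation}\label{phizero}
\begin{gathered}
\varphi_0\le o(1)\ \text{ everywhere},\qquad\varphi_0=o(1)\ \text{ on }[r_*,3/4],\\
\varphi_0\le-2\ \text{ for }r\ge1-2\eta,\qquad\varphi_1=\varphi_0+o(1)\ \text{ for }r\le1/6.
\end{gathered}
\end{equation}

\subsection{Induction over the scales}
We say that {\it level $k$ survives} if
\begin{equation}\label{survive}
w_k\ge\tfrac12\quad\text{for }\tfrac12\le r\le\tfrac34,\ 0\le t\le1,\qquad\text{and}\qquad w_k(\cdot,1)\ge\tfrac34+\varphi_0\quad\text{in }\Omega_k.
\end{equation}

\begin{lem}\label{base}
Level $K$ survives.
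\end{lem}

\begin{proof}
The time step of $w_K$ is $1$. By Lemma \ref{discrete}(i) and \eqref{phizero}, it is enough to check that $\frac34+\varphi_0-g_K\le\Gamma(f_0)$, where $f_0$ is the force of $\varphi_0$. For $r>r_*$, the left side is at most $-\frac14+o(1)$ and the right side is at least $-\frac1{10}$. For $r\le r_*$, the right side is at least $\lambda^\beta\Lambda/20$. There the left side is at most $1+2\lambda^\beta$, by \eqref{gbound} and by \eqref{spike} with $r_1=1$, $i=2$.
\end{proof}

\begin{lem}\label{removed}
If level $k+1$ survives, then $w_k(\cdot,\Lambda^{-1})\le o(1)$ for $r\ge1/(2\lambda)$.
\end{lem}

\begin{proof}
On $D=\{1/(2\lambda)<r<1+5\eta\}$, let $\varphi$ have the increasing stress
$$
s=(1+7\eta)r-\eps(2r)^{1-n},
$$
with $\varphi(1)=0$. Its force is $n(1+7\eta)$. Since $\eta\ll\eps$, we have $s\le1$ in $D$. Moreover $s\ge-\sigma$ in $D$, and $s\ge-1$ for $r\ge r_*$. Therefore
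$$
-o(1)\le\varphi\le2Q(r_*-r)_++o(1).
$$
For a suitable $\theta=o(1)$, compare $-w_k$ with $\varphi-1-\theta+\Lambda t$ in $D$, for $0\le t\le\Lambda^{-1}$. The barrier lies below $-w_k$ at $t=0$ by \eqref{gk}, as $\gamma(\lambda r)\ge0$ in $D$. It does so on the outer sphere by \eqref{rim}. On the inner sphere, the barrier is $o(\lambda^\beta)$, while $-w_k\ge\lambda^\beta/2$ by hypothesis. Hence $w_k(\cdot,\Lambda^{-1})\le o(1)$ in $D$. For $r>1+5\eta$, the same bound follows from \eqref{rim} and comparison with a constant.
\end{proof}

\begin{lem}\label{twostep}
If level $k+2$ survives and $k\ge k_0$, then level $k$ survives.
\end{lem}

\begin{proof}
1. Consider the time $\Lambda^{-2}$. Lemma \ref{removed}, applied to $w_{k+1}$, gives $w_k\ge-o(\lambda^\beta)$ for $r\ge\lambda^{-2}/2$. For smaller $r$ we have the lower bound obtained by rescaling the second inequality in \eqref{survive} from level $k+2$. That bound is positive at $r=\lambda^{-2}/2$, where $\varphi_1\le0$. By \eqref{szero}, its stress is $\sigma^2s_0(\lambda^2r)\le2r^{a+1-n}=s_1(r)$. So it lies above $\varphi_1$ for $r\le\lambda^{-2}/2$. Altogether,
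$$
w_k(\cdot,\Lambda^{-2})\ge\varphi_1-o(\lambda^\beta)\qquad\text{in }B_{1/6}.
$$

2. Put $t_1=1/(20\Lambda)$, which is a multiple of the time step. By \eqref{top}, $w_k\ge0.9-o(1)$ for $1/7\le r\le1-2\eta$ and $t\le t_1$. Comparison with a constant then gives $w_k\ge-1$ for $r\ge1/2$ and $t\le t_1$. In $B_{1/6}$, for $\Lambda^{-2}\le t\le t_1$, use the barrier
$$
\varphi_1+0.88-\tfrac1{20}\lambda^\beta\Lambda\,(t_1-t).
$$
Initially it equals $\varphi_1-(\frac1{400}-o(1))\lambda^\beta$, so it lies below $w_k$ by step 1. On $\partial B_{1/6}$ it is at most $0.88+o(1)$. Hence $w_k(\cdot,t_1)\ge\varphi_1+0.88$ in $B_{1/6}$.

3. By step 2 and \eqref{phizero}, $w_k(\cdot,t_1)\ge0.87+\varphi_0$ in all of $\Omega_k$. The force of $\varphi_0$ is at least $-n(1+5\eta)$, so
$$
w_k\ge0.87+\varphi_0-(t-t_1)/10\ge0.77+\varphi_0,\qquad t_1\le t\le1.
$$
Together with \eqref{top} for $t\le t_1$, this proves \eqref{survive}.
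\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Fix $\lambda$ sufficiently large and let $K\ge k_0+2$. By Lemmas \ref{base} and \ref{twostep}, every level with the parity of $K$ survives. Consider $w_{k_0}(\cdot,\Lambda^{-1})$ on the annulus $1/2\le r\le3/4$. It is at least $1/2$ if $K-k_0$ is even. By Lemma \ref{removed}, it is at most $1/4$ if $K-k_0$ is odd. Applying (F3) to these two families of $N=\Lambda^K$ produces two different weak solutions.
\end{proof}

\section{Self-similar solutions}\label{SelfSect}
We turn to Theorem \ref{system}. It suffices to take $m=2$, since we can append decoupled components with zero initial data. We speak of the {\it regular case} if $n\ge2$ or $p=2$, and of the {\it degenerate case} otherwise.

Put $q=1/(p-1)$ and $\rho(t)=(p't)^{1/p'}$. The mapping
\begin{equation}\label{ansatz}
\bu(x,t)=\rho V(y),\qquad y=|x|/\rho,
\end{equation}
satisfies $D\bu=V'\otimes x/|x|$ and $\bu_t=\rho^{-q}W$, where $W=V-yV'$. Suppose $\psi$ is positively homogeneous of degree $p$, and $DF(V'\otimes\nu)=S\otimes\nu$ for all unit vectors $\nu$. Then $\bu$ solves the PDE provided
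\begin{equation}\label{profile}
S'+\frac{n-1}{y}S=D\psi(W),\qquad S(0)=0.
\end{equation}
Its initial value is $|x|\lim_{y\to\infty}V(y)/y$. We will find two profiles with the same limit. Both are almost constant for $y<1$ and cross a thin layer near $y=1$, which we study first.

\subsection{The layer}
Let $d=(1,1)/\sqrt2$, and let $\perp$ denote rotation by $\pi/2$. Put $w_0=n^q$, $w_1=(n-1)^q$ and $\bar X=(w_0-w_1)d$. We start from
$$
\psi_0(w)=\tfrac1p\big((w\cdot d)^2+c_0(w\cdot d^\perp)^2\big)^{p/2},\qquad H_0(X)=\phi(X_1)+\phi(X_2).
$$
Here $c_0=1$ if $n=1$. If $n\ge2$ we take $c_0=p-1$, so that $D^2\psi_0(d)$ is a multiple of the identity. The function $\phi$ is smooth and convex, vanishes on $(-\infty,-1]$, and satisfies $\phi'(t)=t$ for $t\ge(w_0-w_1)/4$. Thus $DH_0(X)=X$ on the quadrant $\mathcal Q=\{X_1,X_2\ge(w_0-w_1)/4\}$, which has $\bar X$ in its interior.

For perturbations $\psi,H$ of $\psi_0,H_0$, consider the planar system
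\begin{equation}\label{layer}
\dot X=D\psi(W)-(n-1)d,\qquad W=w_0d-DH(X).
\end{equation}
Let $X^\alpha$ be the solution equal to $\alpha+sd$ for very negative times $s$, stopped if it reaches the equilibrium $\bar X$. Let $\overline W(s)=w_0d$ for $s<0$ and $\overline W(s)=w_1d$ for $s\ge0$. Where the integral converges, define
$$
\cL(\alpha)=A\alpha-\int_{-\infty}^\infty(W^\alpha-\overline W)\,ds,\qquad A:=nD^2\psi_0^*(nd).
$$
Since $X^{\alpha+td}(s)=X^\alpha(s+t)$,
\begin{equation}\label{shift}
\cL(\alpha+td)=\cL(\alpha)+t(Ad+\bar X),
\end{equation}
and $Ad+\bar X$ is a positive multiple of $d$.

\begin{lem}\label{layerlem}
There are $\psi$, $H$ and points $\alpha_1\ne\alpha_2$ with the following properties.
\begin{itemize}
\item[(i)] $\psi$ is positively $p$-homogeneous, and smooth with $D^2\psi>0$ away from $0$. It equals $\psi_0$ outside two closed sectors that, apart from their vertex, lie in $\{w\cdot d^\perp>0\}$.
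\item[(ii)] $H$ is convex, nondecreasing in each variable, smooth away from $\bar X$, and uniformly convex on $\mathcal Q$. It equals $H_0$ outside a small disc about $\bar X$. In a smaller concentric disc $\mathcal B$,
$$
DH(\bar X+U)=\bar X+h(|U|)U/|U|.
$$
In the regular case $h(\varrho)=\varrho$. In the degenerate case $h'>0$, and $h$ is a multiple of $\varrho^{1/(2p)}$ near $0$.
\item[(iii)] There are $s_i>0$ such that $X^\alpha(s_i)\in\mathcal B\setminus\{\bar X\}$ for $\alpha$ near $\alpha_i$. From then on $X^\alpha$ tends to $\bar X$, and $W^\alpha\cdot d^\perp<0$ as long as $X^\alpha\neq\bar X$.
\item[(iv)] $\cL$ is $C^1$ with invertible derivative near each $\alpha_i$, and $\cL(\alpha_1)=\cL(\alpha_2)$.
\end{itemize}
\end{lem}

\begin{proof}
1. For $\psi_0,H_0$, the orbit $X^0$ runs along the diagonal to $\bar X$. We first make it spiral. Write $U=X-\bar X$ and $\varrho=|U|$, and let $\vartheta$ be the angle from $d$ to $-U$. Choose $0\le\chi\in C_c^\infty(-2,-1)$ with $\int\chi=3\pi/2$, and a smooth $2\pi$-periodic $\gamma$ with $\gamma'=-2$ on $[-\pi/8,13\pi/8]$. Add
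$$
\tfrac12\delta\varrho^2\chi(\delta\log\varrho)\gamma(\vartheta)
$$
to $H_0$. This term is supported in $e^{-2/\delta}<\varrho<e^{-1/\delta}$, and its Hessian is $O(\delta)$. In the degenerate case, also alter $H$ radially inside $\mathcal B=\{\varrho<\frac12e^{-2/\delta}\}$ as described in (ii).

If $n=1$, then $\dot X$ is a positive multiple of $W$. If $n\ge2$, then $\dot X=c(W-w_1d)+O(\varrho^2)$ with $c>0$. In both cases $\varrho$ decreases along $X^0$, and
$$
\frac{d\vartheta}{d\log\varrho}=-\delta\chi(\delta\log\varrho)(1+O(\delta))+O(\varrho).
$$
So, as $\delta\to0$, the total change of $\vartheta$ tends to $3\pi/2$. The angle between $\dot X$ and $-U$ is $O(\delta)$.

Fix $\delta$ small. Let $s_-$ be the first time at which $\dot X^0$ has turned through $\pi$. Let $s_+$ be the last earlier time at which it points along $d$. Then $\dot X^0(s_\pm)$ points along $\pm d$, and $W^0(s_\pm)$ is a nonzero multiple of $d$. Between these times $W^0\cdot d^\perp>0$.

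Fix $R>0$ with $X^0(R)\in\mathcal B\setminus\{\bar X\}$. Orbits starting in a small neighborhood $\mathcal N$ of $X^0(R)$ tend to $\bar X$ with $W\cdot d^\perp<0$. Along them, $\int(W-w_1d)ds$ is a $C^1$ function of the starting point. This follows from exponential stability in the regular case, and from radial motion in the degenerate case. Fix $\xi_0>0$ such that $X^{\xi d^\perp}(R)\in\mathcal N$ for $|\xi|\le\xi_0$. The remaining changes of $D\psi$ and $DH$ are arbitrarily small on bounded sets and do not affect orbits starting in $\mathcal N$. So they preserve these properties.

Put $\ell(\xi)=d^\perp\cdot\cL(\xi d^\perp)$ and $Z=\partial_\xi X^{\xi d^\perp}$. Then $Z=d^\perp$ initially, and
\begin{equation}\label{linear}
\dot Z=-D^2\psi(W)D^2H(X)Z,\qquad\ell'(\xi)=\int_{-\infty}^Rd^\perp\cdot D^2H(X)Z\,ds+O(1+|Z(R)|).
\end{equation}
We will arrange that $\ell'$ takes both signs.

2. Let $b>0$ be small. The constants $c,C$ in the rest of the proof do not depend on $b$. Choose times $s_\pm'\in(s_+,s_-)$ so close to $s_\pm$ that the directions of $\dot X^0$ and $W^0$ vary by less than $b$ between $s_\pm$ and $s'_\pm$. Choose distinct rays $\mathcal R_\pm$ strictly between the directions of $W^0(s_\pm)$ and $W^0(s_\pm')$.

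For the next two formulas, stretch the $d^\perp$ axis so that $\psi_0=|w|^p/p$, and let $\vartheta_\pm$ be the arguments of the rays. Take $\Theta\in C_c^\infty(\R)$ with $|\Theta''|\le\Theta''(0)=1$, and set
\begin{equation}\label{psidef}
\psi(w)=\psi_0(w)-(1-b)\eta^2|w|^p\sum_\pm\Theta\left(\frac{\arg w-\vartheta_\pm}{\eta}\right).
\end{equation}
In the polar frame, its Hessian in either sector is
\begin{equation}\label{psihess}
|w|^{p-2}\big\{\operatorname{diag}\big(p-1,\,1-(1-b)\Theta''\big)+O(\eta)\big\}.
\end{equation}
For small $\eta$, (i) holds, and $D^2\psi$ is bounded on the unit circle independently of $b$.

Fix distinct small numbers $\xi_\pm$. By continuity, along the orbit with parameter $\xi_\pm d^\perp$, the vector $W$ meets $\mathcal R_\pm$ at some time $s_*$ between $s_\pm$ and $s_\pm'$. At that time put $e=\dot X^\perp/|\dot X|$ and $B=D^2\psi(W)$. Then
\begin{equation}\label{gate}
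\pm e\cdot d^\perp\ge\tfrac12,\qquad|Be|\le Cb,\qquad e\cdot Z(s_*)\ge c>0.
\end{equation}
The second bound follows from \eqref{psihess}. For the third, note that $\dot X$ solves the same linear equation as $Z$, so Liouville's formula gives $\det(\dot X,Z)\ge c$.

3. The two chosen orbits are disjoint embedded curves. Near the point $X(s_*)$ on each, let $\varsigma$ be the signed distance to that orbit. Add to $H$ the function
$$
\kappa\big(\sqrt{\kappa^2+\zeta^2\varsigma^2}-\kappa\big),
$$
where $\zeta$ is smooth and supported close to $X(s_*)$. For fixed $\zeta$, its gradient is $O(\kappa)$ and its Hessian is at least $-O(\kappa)$. So (ii) holds if $\kappa$, which we choose last, is small. On the orbit, the gradient vanishes and the Hessian is $\zeta^2D\varsigma\otimes D\varsigma$. Hence both orbits are unchanged.

Normalize $\int\zeta(X(s))^2ds=1/(Be\cdot e)$, and shrink the support of $\zeta$ to $X(s_*)$. In the variable $\mu=\int^s\zeta^2$, the equation for $Z$ across this support converges to $dZ/d\mu=-(e\cdot Z)Be$. In the limit, $Z$ therefore changes by $-JBe$, where
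$$
J=\int e\cdot Z\,d\mu=(1-\exp(-1))\frac{e\cdot Z(s_*)}{Be\cdot e}\ge\frac cb
$$
and $Z(s_*)$ is the incoming value in \eqref{gate}. Elsewhere on the orbit, the coefficients in \eqref{linear} are bounded independently of $b$. So, for a sufficiently small support,
$$
\ell'(\xi_\pm)=J\,e\cdot d^\perp+O(1+bJ).
$$
For small $b$ we conclude that $\pm\ell'(\xi_\pm)>0$.

4. As $\ell$ is not monotone, every value in some interval is taken twice. By Sard's theorem, a regular value is taken at two points $\xi_1\ne\xi_2$. By \eqref{shift}, we can choose $t_1,t_2\le0$ so that $\alpha_i=\xi_id^\perp+t_id$ satisfy (iv). Then (iii) holds with $s_i=R-t_i$.
\end{proof}

\subsection{Two profiles}
Put $\beta=0$ in the regular case and $\beta=-A^{-1}\cL(\alpha_1)$ in the degenerate case. For small $\eps>0$ and a matrix $\Sigma\in\mathbb M^{2\times n}$ with rows $\Sigma^1,\Sigma^2$, define
$$
K(\Sigma)=\frac{\eps^2}{2}|\Sigma|^2+\eps H\left(\frac{(|\Sigma^1|,|\Sigma^2|)-d}{\eps}-\beta\right),\qquad F=K^*.
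$$
By Lemma \ref{layerlem}(ii), $K$ is uniformly convex with quadratic growth. It is $C^1$, because $H$ does not depend on $X_j$ where $X_j<-1$. So $F$ is $C^1$ and strictly convex. In the regular case, $K$ and $F$ are smooth and uniformly convex with bounded Hessians. For $S$ in the positive quadrant, the relation $DF(V'\otimes\nu)=S\otimes\nu$ reads
\begin{equation}\label{const}
V'=\eps^2S+DH(X),\qquad X:=\frac{S-d}{\eps}-\beta.
\end{equation}

\begin{prop}\label{profiles}
For small $\eps$, there are two solutions $(V_i,S_i)$ of \eqref{profile}, \eqref{const} on $[0,\infty)$ such that $V_i'$ and $S_i$ are bounded, $V_1'\not\equiv V_2'$, and $V_i(y)/y$ tends to a common limit $P_*$.

In the degenerate case, $V_i=yP_*$ for $y\ge2$. In the regular case, $W_i$ never vanishes, it avoids the two sectors for $y\ge2$, and $|W_i'|\le C(1+y)^{-p'}$. If $n\ge2$, then $|W_i|$ is also comparable to $(1+y)^{-q}$.
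\end{prop}

\begin{proof}
1. Let $\alpha$ range over small disjoint closed discs about $\alpha_1$ and $\alpha_2$. All estimates are uniform in $\alpha$. Solve the integrated form of \eqref{profile}, \eqref{const} with
$$
V(0)=D\psi_0^*\big(n(d+\eps(\alpha+\beta))\big)=w_0d+\eps A(\alpha+\beta)+O(\eps^2).
$$
Different $\alpha$ give different values of $V''(0)$. As long as $DH(X)=0$, we have $V=V(0)+O(\eps^2)$ and $S=y(d+\eps(\alpha+\beta)+O(\eps^2))$. This covers $0\le y\le1-C\eps$.

In the variable $s=(y-1)/\eps$, the system is a regular perturbation of \eqref{layer}. So, as $\eps\to0$, we have $X\to X^\alpha$ and $W\to W^\alpha$ on bounded intervals of $s$, taking $s\le s_i$ in the degenerate case. Integrating \eqref{const} gives, for $s\ge0$,
\begin{equation}\label{Vlimit}
\frac{V(1+\eps s)-w_0d}{\eps}-s\bar X\longrightarrow A(\alpha+\beta)-\int_{-\infty}^s(W^\alpha-\overline W)\,ds'.
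\end{equation}

2. Consider the regular case. Given a small $\theta>0$, choose $\bar s\ge\max s_i$ such that
$$
|X^\alpha(\bar s)-\bar X|+|\dot X^\alpha(\bar s)|+\int_{\bar s}^\infty|W^\alpha-w_1d|\,ds<\theta,
$$
and put $\bar y=1+\eps\bar s$. In steps 2 and 3, $\eps$ is small in terms of $\theta$, and constants depend on neither. We claim that the solution continues to all $y\ge\bar y$, with $X\in\mathcal Q$, with $W$ outside the sectors, and with
\begin{equation}\label{outer}
|S'|\le\theta e^{-c(y-\bar y)/\eps}+C\eps y^{-2-q},\qquad DH(X)=P(y)d+O(\theta).
\end{equation}
Here
$$
P(y)=w_0-w_1\frac{1+qy^{-1-q}}{1+q}\in[w_0-w_1,w_0].
$$

If $n=1$, then $p=2$, $S'=W$ and $W'=-y(\eps^{-1}+\eps^2)W$. So $W$ decays along a ray, $X$ moves by $O(\theta)$ within $\mathcal B$, and the claim follows.

If $n\ge2$, work on the maximal interval where $X\in\mathcal Q$, $|X|\le2w_0$ and $y|S'|\le3\theta$. There $yD\psi(W)=(n-1)d+O(\theta)$. So $W$ avoids the sectors, and
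$$
W=y^{-q}(w_1d+O(\theta)),\qquad D^2\psi(W)=cy^{q-1}(I+O(\theta)).
$$
Differentiating \eqref{profile} gives
$$
S''=-yD^2\psi(W)\big(\eps^{-1}D^2H(X)+\eps^2I\big)S'-\frac{n-1}{y}S'+\frac{n-1}{y^2}S.
$$
Thus $|S'|'\le-c\eps^{-1}y^q|S'|+Cy^{-2}$, which yields the first bound in \eqref{outer}. The second follows from $(V/y)'=-W/y^2$ and $V'=(V-W)/y$. These bounds make all three conditions defining the interval strict, so the interval is $[\bar y,\infty)$. This proves the claim. Since $W'=-yV''$, the asserted properties of $W$ follow as well.

3. The limit
$$
\cT(\alpha):=\lim_{y\to\infty}\frac{V(y)}{y}=\frac{V(\bar y)}{\bar y}-\int_{\bar y}^\infty\frac{W}{y^2}dy
$$
is continuous in $\alpha$. With $E=D^2\psi_0^*((n-1)d)$, Taylor's formula in \eqref{profile} gives
$$
y^qW=w_1d+\eps E\big((n-1)X+yX'\big)+O(\eps^2+y^2|S'|^2).
$$
By \eqref{outer} and the uniform convexity of $H$ on $\mathcal Q$, the functions $X$ belonging to any two values of $\alpha$ differ by $O(\theta)$. Integrating the term $X'$ by parts, we see that their integrals $\int_{\bar y}^\infty Wy^{-2}dy$ differ by $O(\eps\theta)$. As $\theta$ is arbitrary, \eqref{Vlimit} implies
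$$
\eps^{-1}(\cT(\alpha)-\cT(\alpha_1))\longrightarrow\cL(\alpha)-\cL(\alpha_1)
$$
uniformly. The limit has a nondegenerate zero at $\alpha_2$. By the stability of the Brouwer degree, $\cT(\alpha)=\cT(\alpha_1)$ for some $\alpha$ near $\alpha_2$. This settles the regular case.

4. In the degenerate case $n=1$ and $\bar X=d$. In $\mathcal B$, \eqref{const} becomes $V'=P_*+h_\eps(|U|)U/|U|$, where $U=X-\bar X$ and $h_\eps(\varrho)=h(\varrho)+\eps^3\varrho$. The vector $P_*=d+O(\eps^2)$ does not depend on $\alpha$.

For a unit vector $\omega$ with $\omega\cdot d^\perp<0$, we seek solutions of the form $U=-\varrho\omega$, $V=yP_*+z\omega$. With $\varrho$ as the independent variable, the equations are
$$
\frac{dy}{d\varrho}=-\eps(z+yh_\eps)^{1-p},\qquad\frac{dz}{d\varrho}=\eps h_\eps(z+yh_\eps)^{1-p}.
$$
For $(y,z)\in[1/2,2]\times[0,1]$, the right sides and their derivatives in $(y,z)$ are $O(\eps\varrho^{-1/2})$.

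Let $\bar y=1+\eps s_i$, and write $U(\bar y)=-\bar\varrho\,\omega$ for the solution of step 1. The contraction principle gives a solution of the last system on $[0,\bar\varrho]$ with $z(0)=0$ and $y(\bar\varrho)=\bar y$, depending continuously on $\alpha$. As $\eps\to0$,
$$
\eps^{-1}z(\bar\varrho)\,\omega=\omega\int_0^{\bar\varrho}h^{2-p}d\varrho+o(1)\longrightarrow\int_{s_i}^\infty W^\alpha ds.
$$
So by \eqref{Vlimit}, the mismatch $\eps^{-1}(V(\bar y)-\bar yP_*-z(\bar\varrho)\omega)$ converges uniformly to $\cL(\alpha)+A\beta=\cL(\alpha)-\cL(\alpha_1)$. It therefore vanishes at some point near each $\alpha_i$. For these two parameters, continue the solution along the ray until $\varrho=z=0$, and afterwards by $V=yP_*$ with $S$ constant.
\end{proof}

\subsection{The boundary condition}
\begin{proof}[Proof of Theorem \ref{system}]
1. Fix $\eps$ as in Proposition \ref{profiles}, and let $\bu_1,\bu_2$ be the corresponding mappings \eqref{ansatz}. We first adjust $F$ and $\psi$ without affecting these solutions. If $p>2$, add to $F$ a smooth convex radial function that vanishes on a large ball and has Hessian comparable to $|M|^{p-2}I$ at infinity. If $p<2$, do the same to $K$, with exponent $p'$. The pair is now admissible. In the regular case, $D^2F(M)$ is comparable to $(1+|M|)^{p-2}I$.

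If $p=2$, then $|\partial_t\bu_i|$ is bounded below for $t\le T+1$ wherever $\partial_t\bu_i$ lies in the sectors. So we may multiply the perturbation in \eqref{psidef} by a dilate of a fixed radial cutoff that vanishes near $0$. This only multiplies $\Theta''$ in \eqref{psihess} by the cutoff, with an $O(\eta)$ error independent of the dilation. Thus $\psi$ becomes smooth and uniformly convex with bounded Hessian.

In the degenerate case we may take $\Omega=(-l,l)$. For a short time, $\bu_1-lP_*$ and $\bu_2-lP_*$ are different weak solutions with initial datum $(|x|-l)P_*$. By (F3) they can be continued to time $T$, and we are done.

2. In the regular case, assume $0\in\Omega$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on a ball $B_{2r}$, and put $\bg=\chi|x|P_*$. Fix $i$. For $0<\delta<1$, write $\bu=\bu_i(\cdot,\cdot+\delta)$, and let $\bv$ be a weak solution with initial datum $\chi\bu(\cdot,0)$. These data are bounded in $W_0^{1,p}$ and converge uniformly to $\bg$ as $\delta\to0$. Proposition \ref{profiles} gives
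\begin{equation}\label{ubounds}
|D\bu|\le C,\qquad|D\bu_t|\le\frac{C}{t+\delta+|x|^{p'}}.
\end{equation}
Here and below, constants do not depend on $\delta$. Put $\bz=\bv-\bu$, $\Phi(s)=s^2(1+s)^{p-2}$ and
$$
\cF=F(D\bv)-F(D\bu)-DF(D\bu)\cdot D\bz,\qquad\mathcal D=DF(D\bv)-DF(D\bu).
$$
Then $\cF$ is comparable to $\Phi(|D\bz|)$, and
$$
|\mathcal D|\le C\Phi'(|D\bz|),\qquad|\mathcal D-D^2F(D\bu)D\bz|\le C\cF.
$$

Let $k=\max\{2,p'\}$ and $\zeta\in C_c^\infty(B_{2r};[0,1])$. The chain rule behind (F1), namely \cite[Proposition 1.4.4]{AGS}, applies equally to the convex functional $\int(1+\zeta^k)F(D\bv)dx$. It follows that $\int\zeta^k\cF dx$ is absolutely continuous, vanishes at $t=0$, and satisfies
\begin{align*}
\frac{d}{dt}\int\zeta^k\cF dx={}&-\int\zeta^k(D\psi(\bv_t)-D\psi(\bu_t))\cdot\bz_t\,dx-\int\bz_t\cdot\mathcal D\,D(\zeta^k)\,dx\\
&+\int\zeta^k(\mathcal D-D^2F(D\bu)D\bz)\cdot D\bu_t\,dx.
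\end{align*}
On the support of $D\zeta$, suppose $|x|$ is bounded below. There $(D\psi(\bv_t)-D\psi(\bu_t))\cdot\bz_t\ge c\Phi(|\bz_t|)$, because either $p=2$ or $|\bu_t|$ is comparable to $1$. Young's inequality in the form $\zeta^{k-1}\Phi'(a)b\le\theta\zeta^k\Phi(b)+C_\theta\Phi(a)$ then gives
\begin{equation}\label{relative}
\frac{d}{dt}\int\zeta^k\cF dx\le C\int_{\operatorname{spt}D\zeta}\cF dx+C\int\zeta^k|D\bu_t|\cF dx.
\end{equation}

3. By (F1), $\int_\Omega\cF dx\le C$. Apply \eqref{relative} repeatedly with cutoffs supported away from the origin, where $D\bu_t$ is bounded. By induction, $\int_{\mathcal K}\cF dx\le C_{\mathcal K,j}t^j$ for every compact $\mathcal K\subset B_{2r}\setminus\{0\}$ and every $j$. Now take $\zeta=1$ on $B_r$. By \eqref{ubounds}, $\mathcal E(t)=\int\zeta^k\cF dx$ satisfies
$$
\mathcal E'\le\frac{C_0}{t+\delta}\mathcal E+C_jt^j,\qquad\mathcal E(0)=0,
$$
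with $C_0$ independent of $j$. For $j\ge C_0$ we obtain
$$
\mathcal E(t)\le C_j\int_0^t(t/s)^{C_0}s^jds\le C_jt^{j+1}.
$$

Let $\delta\to0$. By (F2) there is a weak solution $\bv_i$ with initial datum $\bg$ such that, for every $j$ and almost every $t$,
$$
\int_{B_r}\Phi(|D\bv_i-D\bu_i|)\,dx\le C_jt^j.
$$
On the other hand, $V_1'\not\equiv V_2'$ implies $\int_{B_r}\Phi(|D\bu_1-D\bu_2|)dx\ge ct^{n/p'}$ for small $t$. Therefore $\bv_1\ne\bv_2$.
\end{proof}

\end{document}
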